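\documentclass{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\tV}{\widetilde V}
\newcommand{\id}{\operatorname{id}}

\title[Motivic bivariant characteristic classes via line bundles]
{Motivic bivariant characteristic classes\\ via line bundles on a blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
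Let $\bK_0(\cV/X\to Y)$ be the bivariant relative Grothendieck group of Sch\"urmann and Yokura. They proved that it is a bivariant theory and that, for quasi-projective varieties over any field, it carries motivic Chern and Hirzebruch class transformations $mC_y$ and $T_y$. The hard step, the blow-up relation, rests on a theorem of Gros about higher direct images of differential forms.

We give a complete proof which does not use that theorem. Locally over the variety being blown up, the sheaf of relative forms restricting to zero on the exceptional divisor $E$ is a direct sum of line bundles $\cO(nE)$ with $-1\le n\le c-1$, where $c$ is the codimension of the center. The blow-up relation then follows from the cohomology of line bundles on projective space.
\end{abstract}

\maketitle

\section{Introduction}

A singular variety has no tangent bundle, and its characteristic classes are obtained instead from natural transformations with values in homology. There are three classical ones:
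\begin{itemize}
\item the Chern class $c_*$ of MacPherson \cite{Mac}, for constructible functions;
\item the Todd class $td_*$ of Baum--Fulton--MacPherson \cite{BFM}, for coherent sheaves;
\item the $L$-class of Goresky--MacPherson \cite{GM} and Cappell--Shaneson \cite{CS}, for selfdual constructible complexes.
\end{itemize}
Brasselet, Sch\"urmann and Yokura \cite{BSY} related all three to one transformation $T_{y*}$ on the relative Grothendieck group of varieties in characteristic zero. On a smooth variety it is given by the Hirzebruch class of the tangent bundle. For a vector bundle $F$ with Chern roots $a_\nu$ this class is
$$T_y^*(F)=\prod_\nu Q_y(a_\nu),\qquad Q_y(a)=\frac{a(1+y)}{1-e^{-a(1+y)}}-ay\ \in\ \bQ[y][[a]].$$
Its $K$-theoretic refinement, the motivic Chern class $mC_y$, corresponds in the same way to $\Lambda_y(F^*)=\sum_p[\Lambda^pF^*]y^p$.

In \cite{SY}, Sch\"urmann and Yokura extended both transformations to the bivariant setting of Fulton--MacPherson \cite{FM}, starting from a relative form of Bittner's presentation \cite{Bit} of the Grothendieck group. Let $\cV$ be the category $\cV_k$ of varieties (reduced separated schemes of finite type) over an arbitrary field $k$, its subcategory $\cV_k^{qp}$ of quasi-projective varieties, or the category $\cV_c^{an}$ of compact reduced complex analytic spaces. By a \emph{smooth pair} $(V,S)$ over $Y$ we mean a smooth morphism $V\to Y$ together with a closed embedding $i:S\to V$ such that $S\to Y$ is smooth. We write
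$$\begin{CD}
E @>j>> \tV\\
@V{q'}VV @VV{q}V\\
S @>>i> V
\end{CD}$$
for the blow-up $\tV=Bl_SV$ and its exceptional divisor. Then $(\tV,E)$ is again a smooth pair over $Y$ (Lemma \ref{basechange}).

\begin{defn}
For $f:X\to Y$ in $\cV$, the group $\bM(\cV/X\xrightarrow{f}Y)$ is free abelian, with one generator $[V]=[V\xrightarrow{h}X]$ for each $X$-isomorphism class of proper morphisms $h$ with $fh$ smooth. The group $\bK_0(\cV/X\xrightarrow{f}Y)$ is its quotient by the elements
$$r(V,S):=[\tV]-[E]-[V]+[S],$$
where $[V]$ is a generator and $(V,S)$ is a smooth pair over $Y$. We keep the notation $[V\to X]$ for the class of a generator in this quotient.
\end{defn}

Our purpose is to give a simpler proof of the following result, \cite[Theorem 1.10]{SY}. The bivariant notation is explained in \S\ref{sec:biv}.

\begin{thm}[Sch\"urmann--Yokura]\label{main}
Let $\cV$ be $\cV_k$, $\cV_k^{qp}$ or $\cV_c^{an}$.
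\begin{enumerate}
\item[(i)] There is exactly one structure of a bivariant theory on $\bK_0(\cV/-)$ for which the projection $\bM(\cV/-)\to\bK_0(\cV/-)$ is a Grothendieck transformation.
\item[(ii)] There is exactly one Grothendieck transformation
$$mC_y:\bK_0(\cV_k^{qp}/-)\to\bK_{alg}(-)\otimes\bZ[y]$$
with $mC_y[X\xrightarrow{\id}X]=\Lambda_y(T_f^*)\bullet\cO_f$ for all smooth $f:X\to Y$.
\item[(iii)] Let $\bH$ be operational Chow theory or, for $k=\bC$, even degree bivariant homology, with Riemann--Roch transformation $\tau$. Let $\Psi$ be multiplication by $(1+y)^d$ on $\bH^d$. Then $T_y:=\Psi\circ\tau\circ mC_y$ is a Grothendieck transformation
$$T_y:\bK_0(\cV_k^{qp}/-)\to\bH(-)\otimes\bQ[y],$$
and it is the only one with $T_y[X\xrightarrow{\id}X]=T_y^*(T_f)\bullet[f]$ for all smooth $f:X\to Y$.
\end{enumerate}
\end{thm}

The difficulty lies in showing that $mC_y$ vanishes on $r(V,S)$. Let $\Omega^p$ denote differential forms relative to $Y$. The proof in \cite{SY} takes from Gros \cite[Chapter IV, \S1.2]{Gros} the three isomorphisms
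\begin{equation}\label{gros}
\Omega^p_V\simeq q_*\Omega^p_{\tV},\qquad
\Omega^p_S\simeq q'_*\Omega^p_E,\qquad
R^lq_*\Omega^p_{\tV}\simeq i_*R^lq'_*\Omega^p_E\quad(l>0).
\end{equation}
It must then check that the individual higher direct images are perfect relative to $Y$, so that they can be cancelled in $K$-theory.

For $Y$ a point, proofs of (\ref{gros}) are given by Guill\'en--Navarro Aznar \cite[Proposition 3.3]{GNA} in characteristic zero and by Rao--Yang--Yang--Yu \cite[\S2]{RYYY} over an algebraically closed field. The latter proof combines Hartogs' theorem, the K\"unneth formula, Bott's formula for twisted forms on projective space, Serre vanishing and a descending induction. Totaro \cite[\S4]{Tot} derives the vanishing statement at its core from a toric vanishing theorem of Fujino. Binda--R\"ulling--Saito \cite{BRS} obtain a blow-up formula from the theory of reciprocity sheaves.

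We use none of these results. In $K$-theory only the difference of $\Omega^p_V$ and $i_*\Omega^p_S$ matters, and it is represented by the sheaf $\Omega^p_{V,S}$ defined by the exact sequence
\begin{equation}\label{kernel}
0\to\Omega^p_{V,S}\to\Omega^p_V\to i_*\Omega^p_S\to0 .
\end{equation}

\begin{pro}\label{key}
Let $(V,S)$ be a smooth pair over $Y$ in $\cV_k$, and let $p\ge0$. Pullback of forms is an isomorphism $\Omega^p_{V,S}\to q_*\Omega^p_{\tV,E}$, and $R^lq_*\Omega^p_{\tV,E}=0$ for $l>0$.
\end{pro}

This would follow from (\ref{gros}), but it is easier to prove directly. In relative coordinates $(x,z)$ with $S=\{x_1=\dots=x_c=0\}$, one change of basis gives
$$\Omega^p_{\tV,E}=\bigoplus_{|A|+|C|=p}\cO_{\tV}\bigl((|A|-1)E\bigr)\,dx_A\wedge dz_C .$$
Since $0\le|A|\le c$, no summand has a higher direct image, and the direct images add up to $\Omega^p_{V,S}$. The details are in \S\ref{sec:forms}. The only cohomology we compute is that of $\cO(d)$ on $\bP^{c-1}$ for $d>-c$.

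\begin{rem}
Several ingredients come from earlier work. The formal arguments of \S\S\ref{sec:univ}--\ref{sec:K0} are those of \cite{SY} and of Yokura \cite[Theorem 3.1]{Yok}, and the final calculation with Chern roots is the one in \cite{SY}. They are included to make the proof complete. The sheaves $\Omega^p_{V,S}$ are the relative Hodge sheaves of \cite[\S3]{RYYY}, where the blow-up invariance of their cohomology is proved for smooth proper varieties. Lemma \ref{lines} is standard, and the same line bundles enter Kelly--Miyazaki's proof \cite[\S6]{KM} of blow-up invariance for Hodge cohomology with modulus.

Closest to our method is the work of Ishizuka--Yoshikawa \cite[Lemmas 3.5 and 3.6]{IY}. For blow-ups of regular $F$-finite schemes in positive characteristic, they split the logarithmic one-forms locally into copies of $\cO$ and $\cO(E)$, by the change of basis used below, and they apply this to logarithmic polyvector fields. Our contribution is to apply the splitting to $\Omega^p_{\tV,E}$ over an arbitrary base variety, where it gives the blow-up relation without (\ref{gros}).
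\end{rem}

\section{Bivariant theories of Fulton and MacPherson}\label{sec:biv}

We fix the notation from \cite{FM} and state the Riemann--Roch theorem to which Theorem \ref{main}(iii) refers.

A fiber product in $\cV$ is the reduction of the usual one. If one of the two morphisms is smooth, the usual fiber product is smooth over a reduced space, and so it is already reduced. All fiber squares
\begin{equation}\label{square}
\begin{CD}
X' @>{b'}>> X\\
@V{f'}VV @VV{f}V\\
Y' @>>b> Y
\end{CD}
\end{equation}
are taken to be \emph{independent}, except for the theory $\bK_{alg}$, whose pullback is defined for Tor-independent fiber squares of schemes. Both choices have the following properties.
\begin{enumerate}
\item[(I-1)] The square (\ref{square}) is independent if $f$ is smooth.
\item[(I-2)] If (\ref{square}) is independent and $h:V\to X$ is such that $fh$ is smooth, then the fiber square of $h$ and $b'$ is independent.
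\end{enumerate}
For Tor-independence, (I-1) holds by flatness, and (I-2) follows from (I-1) and the isomorphism $\cO_V\otimes^L_{\cO_X}\cO_{X'}\simeq\cO_V\otimes^L_{\cO_Y}\cO_{Y'}$ on stalks.

A \emph{bivariant theory} $\bB$ consists of abelian groups $\bB(f)=\bB(X\xrightarrow{f}Y)$ with three operations: a product $\bullet:\bB(f)\otimes\bB(g)\to\bB(gf)$, a pushforward $f_*:\bB(gf)\to\bB(g)$ for proper $f$, and a pullback $b^*:\bB(f)\to\bB(f')$ for each independent square (\ref{square}). In the axioms, $b^*$ is the pullback for whichever square is induced by $b$, primes denote base change, and all squares are assumed independent:
\begin{enumerate}
\item[(B-1)] $(\alpha\bullet\beta)\bullet\delta=\alpha\bullet(\beta\bullet\delta)$;
\item[(B-2)] $(gf)_*=g_*f_*$ and $\id_*=\id$;
\item[(B-3)] $(b_1b_2)^*=b_2^*b_1^*$ and $\id^*=\id$;
\item[(B-4)] $f_*(\alpha\bullet\beta)=f_*\alpha\bullet\beta$;
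\item[(B-5)] $b^*(\alpha\bullet\beta)=b^*\alpha\bullet b^*\beta$;
\item[(B-6)] $b^*f_*\alpha=f'_*b^*\alpha$;
\item[(B-7)] $\alpha\bullet b_*\beta=b'_*(b^*\alpha\bullet\beta)$, for $\alpha\in\bB(f)$, $\beta\in\bB(gb)$ and $b$ proper in (\ref{square}).
\end{enumerate}
One also requires two-sided units $1_X\in\bB(\id_X)$, preserved by pullback. A \emph{Grothendieck transformation} is a family of homomorphisms $\bB(f)\to\bB'(f)$ which preserves units, products, pushforwards, and pullbacks for the squares independent in both theories.

\begin{defn}
A \emph{stable orientation} of $\bB$ assigns to each smooth morphism $s$ an element $\theta(s)\in\bB(s)$ such that
$$\theta(\id_X)=1_X,\qquad \theta(gs)=\theta(s)\bullet\theta(g),\qquad b^*\theta(s)=\theta(s')$$
for composable smooth $s$ and $g$, and for every base change $s'$ of $s$.
\end{defn}

On $\cV_k^{qp}$, the group $\bK_{alg}(X\xrightarrow{f}Y)$ is the Grothendieck group of $f$-perfect complexes, that is, of complexes with bounded coherent cohomology and finite Tor-dimension over $Y$. In particular, a coherent sheaf on $X$ which is flat over $Y$ has a class in it. The operations are
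$$[F]\bullet[G]=[F\otimes^LLf^*G],\qquad f_*[F]=[Rf_*F],\qquad b^*[F]=[Lb'^*F].$$
For smooth $s:V\to Y$ we put $\cO_s=[\cO_V]\in\bK_{alg}(s)$, and $T_s$ denotes the relative tangent bundle.

The theory $\bH$ is graded, with $\bH^d$ meaning topological degree $2d$ in the case of homology. Products add degrees, and the other two operations preserve them. A smooth morphism $s$ of relative dimension $n$ has a fundamental class $[s]\in\bH^{-n}(s)$. If the relative dimension varies, one sums over the connected components of $V$.

The \emph{bivariant Riemann--Roch theorem} provides a Grothendieck transformation $\tau:\bK_{alg}\to\bH\otimes\bQ$ such that, for $s:V\to Y$ smooth and $F$ a vector bundle on $V$,
\begin{equation}\label{RR}
\tau([F]\bullet\cO_s)=ch(F)\,td(T_s)\bullet[s].
\end{equation}
For homology see \cite[Part II, Theorem 1.4 and ($*$) on p.~124]{FM}. For Chow groups see \cite[\S18.3]{Ful}. In the latter case (\ref{RR}) is a restatement of the Verdier--Riemann--Roch formula, as pointed out in \cite{SY}. Indeed, $\tau$ restricts to $td_*$ over a point. So for $b:Y'\to Y$ and a coherent sheaf $G$ on $Y'$, \cite[Theorem 18.2]{Ful} gives
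$$b^*\tau([F]\bullet\cO_s)\bullet td_*[G]=td_*[F'\otimes s'^*G]=ch(F')\,td(T_{s'})\cap s'^*td_*[G].$$
The classes $td_*[G]$ span $CH_*(Y')\otimes\bQ$ by \cite[Corollary 18.3.2]{Ful}, and by Chow's lemma it suffices to test operational classes on quasi-projective varieties $Y'$.

\section{The universal bivariant theory $\bM(\cV/-)$}\label{sec:univ}

Let $f:X\to Y$ and $g:Y\to Z$ be morphisms in $\cV$. We define three operations on generators and extend them linearly.

\smallskip
\noindent{\bf Product}: for $[V\to X]$ over $f$ and $[W\to Y]$ over $g$, put
$$[V]\bullet[W]=[V\times_YW\to V\to X].$$

\noindent{\bf Pushforward}: for $f$ proper and $[V\to X]$ over $gf$, put
$$f_*[V]=[V\to X\to Y].$$

\noindent{\bf Pullback}: for a square (\ref{square}) and $[V\to X]$ over $f$, put
$$b^*[V]=[V\times_YY'\to X'].$$

The right hand sides are generators, because proper morphisms and smooth morphisms are each stable under composition and base change, and $V\times_YY'=V\times_XX'$.

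\begin{thm}\label{M}
With these operations and the units $[X\xrightarrow{\id}X]$, the groups $\bM(\cV/-)$ form a bivariant theory.
\end{thm}

\begin{proof}
Pushforward changes neither $V$ nor its smooth morphism to the base. This gives (B-2), (B-4) and (B-6). The axioms (B-1), (B-3), (B-5) and (B-7) are, in this order, the canonical isomorphisms
\begin{align*}
(V\times_YW)\times_ZU&\simeq V\times_Y(W\times_ZU),\\
V\times_YY''&\simeq(V\times_YY')\times_{Y'}Y'',\\
(V\times_YW)\times_ZZ'&\simeq(V\times_YY')\times_{Y'}(W\times_ZZ'),\quad\text{where } Y'=Y\times_ZZ',\\
V\times_YW&\simeq(V\times_YY')\times_{Y'}W,\quad\text{for $W$ over $Y'$}.
\end{align*}
The conditions on units follow from $V\times_YY\simeq V$ and $Y\times_YW\simeq W$.
\end{proof}

\begin{thm}\label{univ}
Let $\theta$ be a stable orientation of a bivariant theory $\bB$. Then
$$\gamma_\theta[V\xrightarrow{h}X]:=h_*\theta(fh)\in\bB(X\xrightarrow{f}Y)$$
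defines a Grothendieck transformation $\bM(\cV/-)\to\bB$. It is the only one sending $[X\xrightarrow{\id}X]$ to $\theta(f)$ for all smooth $f$.
\end{thm}

\begin{proof}
The formula is forced by $[V\xrightarrow{h}X]=h_*[V\xrightarrow{\id}V]$. Put $s=fh$. An isomorphism $\phi$ onto $V$ exhibits $s\phi$ as a base change of $s$ along $\id_Y$, so (B-7) with $\beta=1_Y$ gives $\phi_*\theta(s\phi)=\theta(s)$. Hence $\gamma_\theta$ is well defined. It preserves units, and it commutes with pushforward by (B-2). By (I-2) and (B-6),
$$b^*h_*\theta(s)=h'_*b^*\theta(s)=h'_*\theta(s'),$$
so it commutes with pullback. Finally, let $[W\xrightarrow{w}Y]$ be a generator over $g$, and let $w'$ and $s'$ be the projections of $V\times_YW$ to $V$ and $W$. By (B-4), (I-1) and (B-7),
$$h_*\theta(s)\bullet w_*\theta(gw)=h_*w'_*\bigl(\theta(s')\bullet\theta(gw)\bigr)=(hw')_*\theta(gws')=\gamma_\theta([V]\bullet[W]).$$
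Thus $\gamma_\theta$ preserves products.
\end{proof}

\section{The bivariant relative Grothendieck group $\bK_0(\cV/-)$}\label{sec:K0}

Let $(V,S)$ be a smooth pair over $Y$, and let $I\subset\cO_V$ be the ideal of $S$. Near any point of $S$ there are \emph{adapted coordinates}: functions $x_1,\dots,x_c,z_1,\dots,z_m$ which define an \'etale $Y$-morphism
$$(x,z):V\to\bA^c\times\bA^m\times Y\qquad\text{with}\qquad I=(x_1,\dots,x_c).$$
For schemes this holds Zariski locally, by the Jacobian criterion \cite[Expos\'e II, Th\'eor\`eme 4.10]{SGA1}. For analytic spaces it is the inverse function theorem with parameters, and \'etale means locally biholomorphic.

Let $B\to\bA^c$ be the blow-up of the origin, with exceptional divisor $D\simeq\bP^{c-1}$. Both are empty if $c=0$. The morphism $x:V\to\bA^c$ is flat, being an \'etale morphism followed by a projection. Blowing up commutes with flat pullback, so over the coordinate neighborhood
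\begin{equation}\label{model}
\tV=V\times_{\bA^c}B,\qquad E=V\times_{\bA^c}D .
\end{equation}

\begin{lem}\label{basechange}
The pair $(\tV,E)$ is a smooth pair over $Y$ in $\cV$, and its formation commutes with every base change $Y'\to Y$.
\end{lem}

\begin{proof}
Smoothness and base change can be checked locally on $V$, and both are clear away from $S$. By (\ref{model}), $\tV$ and $E$ are \'etale over $B\times\bA^m\times Y$ and $D\times\bA^m\times Y$, hence smooth over $Y$. The pullbacks of $x$ and $z$ are adapted coordinates for $(V',S')=(V\times_YY',S\times_YY')$. So the canonical morphism $Bl_{S'}V'\to\tV\times_YY'$ is locally the identity of $V'\times_{\bA^c}B$, and it identifies the exceptional divisor with $E\times_YY'$. Finally, $\tV$ and $E$ belong to $\cV$, since they are smooth over $Y$ and projective over $V$.
\end{proof}

\begin{thm}
The three operations of $\bM(\cV/-)$ descend to $\bK_0(\cV/-)$, and Theorem \ref{main}(i) holds.
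\end{thm}

\begin{proof}
We have
\begin{align*}
f_*r(V,S)&=r(V,S),\\
b^*r(V,S)&=r(V\times_YY',\,S\times_YY'),\\
r(V,S)\bullet[W]&=r(V\times_YW,\,S\times_YW),\\
[V]\bullet r(W,\Sigma)&=r(V\times_YW,\,V\times_Y\Sigma).
\end{align*}
The first identity holds by definition, with $V$ mapping to $Y$ on the right. The second and third follow from Lemma \ref{basechange}, applied to $Y'\to Y$ and to $W\to Y$. The fourth holds because $V\times_YW\to W$ is flat. So the operations descend, and the axioms descend with them. The structure is unique because the projection is surjective.
\end{proof}

\section{Relative differential forms on a blow-up}\label{sec:forms}

In this section we work in $\cV_k$ and prove Proposition \ref{key}. We begin with the line bundles.

\begin{lem}\label{lines}
Suppose that $(V,S)$ has adapted coordinates with $c\ge1$, and let $0\le n\le c$. Then $R^lq_*\cO_{\tV}((n-1)E)=0$ for $l>0$, and pullback of functions gives
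$$q_*\cO_{\tV}\bigl((n-1)E\bigr)=\begin{cases}I&\text{if } n=0,\\ \cO_V&\text{if } 1\le n\le c.\end{cases}$$
\end{lem}

\begin{proof}
Higher direct images commute with flat base change \cite[III.9.3]{Har}. By (\ref{model}) we may therefore replace $q$ by $B\to\bA^c$, and it suffices to compute cohomology on $B$. The projection $\pi:B\to\bP^{c-1}$ makes $B$ the total space of $\cO(-1)$, with zero section $D$. Thus $\pi$ is affine, and decomposing functions by their degree in $x$ gives
$$\pi_*\cO_B\bigl((n-1)D\bigr)=\bigoplus_{d\ge1-n}\cO_{\bP^{c-1}}(d).$$
Every $d$ in this sum satisfies $d>-c$. For such $d$, the sheaf $\cO(d)$ has no higher cohomology, and its global sections are the homogeneous polynomials of degree $d$ \cite[III.5.1]{Har}. These add up to the ideal $(x_1,\dots,x_c)$ if $n=0$, and to $k[x_1,\dots,x_c]$ if $n\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
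Since $qj=iq'$, pullback of forms defines a morphism $\Omega^p_{V,S}\to q_*\Omega^p_{\tV,E}$ on all of $V$. The assertions are therefore local on $V$. They are clear away from $S$, so we may choose adapted coordinates. If $c=0$, then $S=V$ and $\tV=\emptyset$, and all the sheaves in question vanish. Assume $c\ge1$.

The sheaf $\Omega^p_V$ has the basis
$$\omega_{A,C}=dx_A\wedge dz_C,\qquad A\subset\{1,\dots,c\},\quad C\subset\{1,\dots,m\},\quad|A|+|C|=p,$$
where $dx_A$ is the wedge product of the $dx_\nu$ with $\nu\in A$, and similarly for $dz_C$. The forms with $A=\emptyset$ restrict to a basis of $\Omega^p_S$, and the others restrict to zero. Hence
\begin{equation}\label{down}
\Omega^p_{V,S}=\bigoplus_{A=\emptyset}I\,\omega_{A,C}\ \oplus\ \bigoplus_{A\ne\emptyset}\cO_V\,\omega_{A,C}.
\end{equation}

By (\ref{model}), $\tV$ is covered by $c$ charts. On the $\mu$-th chart the functions
$$t=x_\mu,\qquad u_\nu=x_\nu/t\quad(\nu\ne\mu),\qquad z_1,\dots,z_m$$
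are adapted coordinates for $(\tV,E)$, with $E=\{t=0\}$. As $t$ is not a zero divisor and $\Omega^p_{\tV}$ is locally free, we may compute inside the sheaf of forms with poles along $E$. Formula (\ref{down}), applied to the pair $(\tV,E)$, says that on this chart
$$\Omega^p_{\tV,E}=t\cdot\Lambda^pL,\qquad\text{where $L$ is free on }\ \frac{dt}{t},\ du_\nu\ (\nu\ne\mu),\ dz_1,\dots,dz_m .$$
Now
$$\frac{dx_\mu}{t}=\frac{dt}{t},\qquad\frac{dx_\nu}{t}=du_\nu+u_\nu\frac{dt}{t}\quad(\nu\ne\mu),$$
so $dx_1/t,\dots,dx_c/t,dz_1,\dots,dz_m$ is another basis of $L$. Consequently the forms $t^{1-|A|}q^*\omega_{A,C}$ are a basis of $\Omega^p_{\tV,E}$ on the chart. The forms $q^*\omega_{A,C}$ do not depend on $\mu$, and $t^{1-|A|}$ generates $\cO_{\tV}((|A|-1)E)$. Thus on the union of the charts we have
\begin{equation}\label{up}
\Omega^p_{\tV,E}=\bigoplus_{A,C}\cO_{\tV}\bigl((|A|-1)E\bigr)\,q^*\omega_{A,C}.
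\end{equation}

Pullback of forms maps each summand of (\ref{down}) to the corresponding summand of (\ref{up}), by pulling back the coefficient. Lemma \ref{lines} with $n=|A|$ now gives both assertions.
\end{proof}

\section{The motivic bivariant Chern and Hirzebruch classes}

Let $\cV=\cV_k^{qp}$. For a smooth morphism $s:V\to Y$ put
\begin{align*}
\theta_K(s)&:=\Lambda_y(T_s^*)\bullet\cO_s=\sum_{p\ge0}[\Omega^p_{V/Y}]\,y^p\ \in\ \bK_{alg}(s)\otimes\bZ[y],\\
\theta_H(s)&:=T_y^*(T_s)\bullet[s]\ \in\ \bH(s)\otimes\bQ[y].
\end{align*}

\begin{thm}
Both $\theta_K$ and $\theta_H$ are stable orientations. The transformations $\gamma_{\theta_K}$ and $\gamma_{\theta_H}$ of Theorem \ref{univ} factor through $\bK_0(\cV_k^{qp}/-)$, and $\gamma_{\theta_H}=\Psi\circ\tau\circ\gamma_{\theta_K}$. The induced transformations $mC_y$ and $T_y$ satisfy Theorem \ref{main}(ii) and (iii).
\end{thm}

\begin{proof}
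(a) \underline{The Chern class}. Clearly $\theta_K(\id)=1$, and relative forms commute with base change. For smooth morphisms $s:V\to Y$ and $g:Y\to Z$, the exact sequence
$$0\to s^*\Omega^1_{Y/Z}\to\Omega^1_{V/Z}\to\Omega^1_{V/Y}\to0$$
induces a filtration of $\Omega^p_{V/Z}$ with quotients $\Omega^e_{V/Y}\otimes s^*\Omega^{p-e}_{Y/Z}$ for $0\le e\le p$. Hence $\theta_K(gs)=\theta_K(s)\bullet\theta_K(g)$, and $\theta_K$ is a stable orientation.

Let $[V\xrightarrow{h}X]$ be a generator and $(V,S)$ a smooth pair over $Y$. In (\ref{kernel}) the last two sheaves are flat over $Y$, and therefore so is the first. The same holds for $(\tV,E)$. So in $\bK_{alg}(V\to Y)$ and $\bK_{alg}(\tV\to Y)$ respectively,
$$[\Omega^p_V]-i_*[\Omega^p_S]=[\Omega^p_{V,S}],\qquad[\Omega^p_{\tV}]-j_*[\Omega^p_E]=[\Omega^p_{\tV,E}].$$
Proposition \ref{key} now gives
$$\gamma_{\theta_K}\bigl(r(V,S)\bigr)=\sum_{p\ge0}h_*\Bigl([Rq_*\Omega^p_{\tV,E}]-[\Omega^p_{V,S}]\Bigr)y^p=0 .$$
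Thus $\gamma_{\theta_K}$ induces a Grothendieck transformation $mC_y$ on $\bK_0(\cV_k^{qp}/-)$ with the required normalization.

\smallskip
(b) \underline{The Hirzebruch class}. Because $\bH$ is graded, $\Psi$ is a Grothendieck transformation from $\bH\otimes\bQ[y,(1+y)^{-1}]$ to itself. This theory contains $\bH\otimes\bQ[y]$. Let $s$ be smooth of relative dimension $n$, and let $a_1,\dots,a_n$ be the Chern roots of $T_s$. By (\ref{RR}),
$$\tau\theta_K(s)=\prod_{\nu=1}^n\frac{(1+ye^{-a_\nu})\,a_\nu}{1-e^{-a_\nu}}\bullet[s].$$
The map $\Psi$ replaces $a_\nu$ by $(1+y)a_\nu$ and multiplies $[s]$ by $(1+y)^{-n}$. Using the identity $1+ye^{-v}=(1+y)-y(1-e^{-v})$, we obtain
$$\Psi\tau\theta_K(s)=\prod_{\nu=1}^n\frac{(1+ye^{-a_\nu(1+y)})\,a_\nu}{1-e^{-a_\nu(1+y)}}\bullet[s]=\prod_{\nu=1}^nQ_y(a_\nu)\bullet[s]=\theta_H(s).$$
Summing over connected components extends this equality to all smooth $s$.

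So $\theta_H$ is the image of a stable orientation under a Grothendieck transformation. By (I-1) it is therefore a stable orientation of $\bH\otimes\bQ[y]$. By Theorem \ref{univ}, $\gamma_{\theta_H}$ is a Grothendieck transformation to $\bH\otimes\bQ[y]$, compatible with pullback for all fiber squares. Since $\Psi\tau$ commutes with pushforward,
$$\gamma_{\theta_H}[V\xrightarrow{h}X]=h_*\Psi\tau\theta_K(fh)=\Psi\tau\gamma_{\theta_K}[V\xrightarrow{h}X].$$
By (a), $\gamma_{\theta_H}$ thus vanishes on every $r(V,S)$. It induces $T_y=\Psi\circ\tau\circ mC_y$, with the required normalization.

\smallskip
(c) \underline{Uniqueness}. In both cases this follows from the uniqueness in Theorem \ref{univ} and the surjectivity of $\bM(\cV/-)\to\bK_0(\cV/-)$.
\end{proof}

\end{document}
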